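\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\title{A Polynomial-Time Approximation Scheme for Lawn Mowing with a Circular Cutter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{An Approximation Scheme for Lawn Mowing}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A mower with a circular blade has to pass over every point of a lawn. We study the resulting \emph{lawn mowing problem}: The input is a polygonal region $P$, which may have holes and need not be connected. The goal is to find a shortest closed curve that comes within distance~$1$ of every point of $P$. The problem is NP-hard, and since 2000 the best approximation ratio has been $2\sqrt3+\eps\approx3.46$.

We first show that mowing tours can be discretized at a small loss in length. Combining this with shifting, we obtain a $(1+\eps)$-approximation in time polynomial in the diameter of $P$. Finally, we remove the dependence on the diameter and obtain a polynomial-time approximation scheme (PTAS). It returns a short description of a tour that may have exponentially many vertices.
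\end{abstract}

\section{Introduction}
Many tasks require a tool or a sensor to sweep an entire region, e.g., mowing, cleaning, spray painting, and inspection. Arkin, Fekete, and Mitchell~\cite{afm} formalized them as the lawn mowing problem. A cutter moves along a closed tour, it may leave the lawn, and it must cover each point of the lawn at some time. They proved NP-hardness and gave a $(2\sqrt3+\eps)$-approximation for a circular cutter. Fekete et al.~\cite{fkprs} report in 2023 that no better guarantee is known, and we are not aware of a later improvement.

There are two obstacles to an approximation scheme. First, the problem has a continuum of constraints. A tour that visits a fine sample of the lawn may leave long slivers uncut, and it is not obvious that they are cheap to repair. Second, the lawn may be exponentially large compared with its description. The cost of a long and narrow part then depends on its cross-section and on whether the tour passes along it an odd or an even number of times. These parities interact throughout the lawn.

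\paragraph{Our Results.}
We show that lawn mowing with a circular cutter admits a PTAS. We begin with a discretization lemma: a tour can be made $O(\eps)$-fraction longer so that lattice points on it mow a slightly enlarged lawn. This leads to a scheme whose running time is polynomial in the input size and the diameter of the lawn (Theorem~\ref{thm:pseudo}). Next, we cut a large lawn into polynomially many pieces, each of which is either mowed by a simple zigzag or is a long repetition of one block of constant size. Joining the pieces reduces to a tour problem in a planar graph. The result is a deterministic scheme that is polynomial in the input size alone (Theorem~\ref{thm:ptas}).

\paragraph{Related Work.}
Our strategy is taken from the scheme of Gemsa, N\"ollenburg, and Rutter~\cite{gnr} for labeling rotating maps. They reduce a continuous choice to finitely many candidates, use packing to bound the number of candidates in a cell, search each cell exhaustively, and separate the cells by the shifting technique of Hochbaum and Maass~\cite{hm}. Their discretization is exact and their cells are independent. Our discretization is approximate, and our cells are coupled by connectivity and parity. We handle the coupling with Arora's structure theorem~\cite{arora} and Klein's scheme for subset TSP in planar graphs~\cite{klein}.

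Arkin et al.~\cite{afm} also gave a $(3+\eps)$-approximation for a square cutter and a $2.5$-approximation for milling, where the cutter must stay inside the region. Fekete et al.~\cite{fkprs} compute lower bounds from finite sets of witness points. They show that a pseudo-polynomial witness set suffices for tours that cover it with some slack. Our Lemma~\ref{lem:disc} bounds the price of such slack. Its proof adapts Dudley's method for approximating convex bodies~\cite{dudley}.

If the lawn is a finite set, the problem is the TSP with unit disk neighborhoods~\cite{ah}. Approximation schemes have been published for disjoint neighborhoods of this kind~\cite{dm,bod}, and a constant-factor approximation for arbitrary disks~\cite{dt}. An algorithm for finitely many disks does not give a polynomial-time algorithm for polygonal lawns, since exponentially many witnesses may be needed.

\section{Model}
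A \emph{lawn} $P$ is a union of $n$ closed triangles with rational vertices. They may overlap or degenerate to segments and points, so every polygonal region is a lawn. Let $B(S,r)$ be the set of points at distance at most $r$ from a set $S$. We say that $S$ \emph{mows} $P$ if $P\subseteq B(S,1)$. A \emph{tour} is a closed curve of finite length. We write $L$ for the length of a shortest tour that mows $P$ and $\Delta$ for the diameter of $P$. Clearly $L\ge2\Delta-4$.

A polygonal tour for a square lawn needs $\Omega(\Delta)$ vertices, so a polynomial-time algorithm cannot list them. A \emph{run} is the polygonal path that visits $p_1+iv_1,\dots,p_k+iv_k$ for $i=1,\dots,t$ in turn. It is described by the vectors $p_1,v_1,\dots,p_k,v_k$ and the binary number $t$. We output tours as concatenations of runs.

A \emph{network} $N$ is a finite multiset of segments, and $|N|$ is their total length. We subdivide segments whenever convenient, and we call $N$ connected if the union of its segments is connected. Let $\odd(N)$ be the set of points that are endpoints of an odd number of segments. The odd set of a sum of networks is the symmetric difference of their odd sets. We use three standard facts.
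\begin{enumerate}[(i)]
\item A connected network $N$ can be traversed by a tour of length $|N|$ if $\odd(N)=\emptyset$, and by a path from $p$ to $q$ of length $|N|$ if $\odd(N)=\{p,q\}$.
\item If $\Gamma$ is a segment or a closed polygon and $U\subset\Gamma$ has even size, then some network in $\Gamma$ of length at most $|\Gamma|$ has odd set $U$.
\item A tour or connected network $N$ of length $\ell$ satisfies $\area B(N,r)\le2r\ell+\pi r^2$.
\end{enumerate}

Throughout, $1/\eps\ge10$ is an integer, $\eta=\eps^2$, and $O(\cdot)$ hides absolute constants. We prove ratios $1+O(\eps)$, which suffices after rescaling $\eps$. All constructed points are algebraic of degree bounded in terms of $\eps$. Sums of lengths are evaluated to polynomially many bits, and we ignore this rounding.

\section{Properties of Mowing Tours}
In this section we show that mowing can be discretized. Because the cutter is round, stops at an average spacing of $\eps$ lose only a depth of order $\eps^2$, and tiny detours recover it.

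\begin{lemma}\label{lem:disc}
Let $N$ be a tour or a connected network of length $\ell$. Every square lattice of spacing $\eta$ contains a set $X$ of $O((\ell+1)/\eps)$ points, each within distance $7\eta$ of $N$, such that $B(N,1+\eta)\subseteq B(X,1)$. In particular, detours of total length $O(\eps(\ell+1))$ make $N$ visit $X$.
\end{lemma}
\begin{proof}
Tile the plane with closed squares of side $1/4$. The set $N$ meets $O(\ell+1)$ of them. Let $C$ be its intersection with one of these, and let $\Sigma$ be the concentric square of side $3/4$. Fix a side of $\Sigma$, say a horizontal one. We choose points $x_1,x_2,\ldots\in C$ greedily. As long as the side has a point $z_k$ whose distance to each of $x_1,\dots,x_{k-1}$ exceeds $\dist(z_k,C)+\eta$, let $x_k$ be a point of $C$ nearest to $z_k$. The side has distance at least $1/4$ from $C$, so for $i<k$ we have
\[
|z_k-x_i|^2-|z_k-x_k|^2>\eta/2\quad\text{and}\quad|z_i-x_k|^2-|z_i-x_i|^2\ge0 .
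\]
Adding gives $\langle z_k-z_i,x_k-x_i\rangle>\eta/4$. Let $\alpha$ and $\beta$ be the abscissae of $z_k-z_i$ and $x_k-x_i$. Since $z_k-z_i$ is horizontal, $\alpha\beta>\eta/4$, and hence $|\alpha+\beta|>\eps$. Thus the abscissae of the points $z_k+x_k$ are more than $\eps$ apart. They lie in an interval of length $1$, so at most $1+1/\eps$ points are chosen. We do this for all four sides and all squares.

Let $y\in B(N,1+\eta)$, say $|y-x|\le1+\eta$ with $x\in C$. If $y\in\Sigma$, every chosen point of $C$ is within distance $1$ of $y$. Otherwise the segment $xy$ meets the boundary of $\Sigma$ in a point $z$, and some chosen $x'$ has $|z-x'|\le|z-x|+\eta$. In both cases there is a chosen point $x'$ with $d:=|y-x'|\le1+2\eta$.

Replace every chosen $x'$ by the four points $x'\pm(6\eta,0)$ and $x'\pm(0,6\eta)$. If $d\le1/2$, all four are within distance $1-\eta$ of $y$. Otherwise one of them has squared distance at most
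\[
d^2-6\sqrt2\,\eta d+36\eta^2\le(d-3\eta)^2\le(1-\eta)^2
\]
from $y$. Rounding all these points to the lattice moves them by less than $\eta$ and yields $X$.
\qed
\end{proof}

The additive error in Lemma~\ref{lem:disc} is too large if $L$ is very small. The next lemma covers this case.

\begin{lemma}\label{lem:tiny}
If $L\le\eps/2$, there is a closed polygon with $4/\eps$ vertices and length at most $(1+2\pi\eps)L$ whose vertices mow $P$.
\end{lemma}
\begin{proof}
This is trivial for $L=0$. Otherwise let $T$ be an optimal tour and $C=B(\operatorname{conv}T,\eps L)$. The perimeter of $C$ is at most $(1+2\pi\eps)L\le2L$. Place the vertices at equal distances along its boundary. Let $y\in P$ and $x\in T$ with $d=|y-x|\le1$. Every vertex is within distance $L$ of $x$, so we are done if $d\le1/2$. Otherwise let $u=(y-x)/d$. Some boundary point $w$ of $C$ has $\langle w-x,u\rangle\ge\eps L$, so some vertex $v$ has $\langle v-x,u\rangle\ge\eps L/2$. Then $|v-y|^2\le d^2-d\eps L+L^2\le d^2$.
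\qed
\end{proof}

Given two points $p\ne q$, a \emph{solution of parity $\sigma\in\{0,1\}$} for a lawn is a connected network that mows it and contains $p$ and $q$, and whose odd set is $\emptyset$ if $\sigma=0$ and $\{p,q\}$ if $\sigma=1$.

\begin{lemma}\label{lem:brute}
Consider a lawn whose diameter is bounded by a function of $\eps$. In time $f(\eps)$ times a polynomial in the input size we can compute a mowing tour, or a solution of a given parity, of length $\ell+O(\eps(\ell+1))$, where $\ell$ is the infimum of the lengths of such objects.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:disc} to a nearly shortest object and add the detours. Traverse the result using~(i), and shortcut it so that it only stops at $p$, $q$, and the points of $X$ within distance $1$ of the lawn. The number of lattice points that are this close to the lawn is bounded in terms of $\eps$. We try all sequences of distinct such points and test in polynomial time whether they mow the lawn.
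\qed
\end{proof}

\section{Approximation Algorithms}
We first give a scheme for lawns of moderate diameter and then treat large lawns. In both cases the cuts between cells are paid for by a packing bound: by~(iii), $\area B(P,4)=O(L+1)$.

\subsection{A Pseudo-Polynomial Scheme}
Suppose first that $\Delta\le\eps^{-2}$. Lemma~\ref{lem:brute} with $\eps^2$ in place of $\eps$ gives a tour of length $(1+O(\eps))L$ unless $L<\eps/2$. We also compute a shortest closed polygon with $4/\eps$ vertices whose vertices mow $P$, if there is one. It is defined by a first-order formula over the reals with $O(1/\eps)$ variables and bounded degree, so this takes polynomial time for fixed $\eps$~\cite{bpr}. By Lemma~\ref{lem:tiny} the shorter of the two tours is good enough.

Now let $\Delta>\eps^{-2}$, so that $L\ge\Delta$. Translate $P$ so that $B(P,1)\subseteq[0,\eta D]^2$, where $D=O(\Delta/\eta)$ is a power of two. For a shift $a\in\{1,\dots,D\}^2$, the \emph{dissection} is obtained by recursively quartering the square of side $2\eta D$ with lower-left corner $\eta(\frac12-a_1,\frac12-a_2)$. Each side of each square carries $O(\eps^{-1}\log D)$ equally spaced \emph{portals}. A tour is \emph{light} if it crosses each side of each square $O(1/\eps)$ times and only at portals.

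Arora's structure theorem~\cite{arora}, in the form stated in~\cite{knw}, says the following. For every fixed set $X\subseteq\eta\{0,\dots,D\}^2$ and a uniformly random shift, with probability at least $1/2$ there is a light tour through $X$ that is at most $1+\eps$ times as long as a shortest tour through $X$.

Tile the plane with squares of side $1/2$ and call those that meet $P$ \emph{pixels}. There are $O(L)$ of them. In each pixel choose a point of $\eta\mathbb Z^2$ as its \emph{representative}; it mows the pixel. Let $Y$ be a maximal set of representatives with pairwise distances at least $1/\eps$. Each of them is within distance $2$ of an optimal tour, so $|Y|=O(\eps L)$. Apply Lemma~\ref{lem:disc} to an optimal tour, keep the points within distance $1$ of $P$, and add $Y$. The resulting set $X^*$ mows $P$, does not depend on the shift, and has a tour of length $(1+O(\eps))L$.

The \emph{cells} are the squares of the dissection with side length in $[\eps^{-2},2\eps^{-2})$. A pixel is \emph{cut} if it is within distance $1$ of the boundary of a cell, which happens with probability $O(\eps^2)$. By Markov's inequality and the structure theorem, some shift has $O(\eps^2L)$ cut pixels and admits a light tour through $X^*$ of length $(1+O(\eps))L$. We try all shifts.

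A set of lattice points in a cell $Q$ is \emph{admissible} if it contains $Y\cap Q$ and mows the lawn in all uncut pixels of $Q$. The set $X^*\cap Q$ is admissible. We run Arora's dynamic program with the cells as leaves. A state of a square lists the pairs of portals that are joined by paths inside it, or says that it contains the whole closed tour. For each cell and state we try all admissible sets and all ways of distributing and ordering their points on the paths. The number of choices is bounded in terms of $\eps$. Above the cells the program is unchanged.

For the right shift we obtain a tour of length $(1+O(\eps))L$ that visits $Y$ and mows the lawn in all uncut pixels. The representative of every cut pixel is within distance $1/\eps$ of $Y$. Visiting all of them by detours costs $O(\eps^2L)\cdot2/\eps=O(\eps L)$. Each square has $(\eps^{-1}\log D)^{O(1/\eps)}\le f(\eps)D$ states, and the numbers of squares and shifts are polynomial in $D$. We have proved the following.

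\begin{theorem}\label{thm:pseudo}
For every fixed $\eps>0$, a mowing tour of length at most $(1+\eps)L$ can be computed in time polynomial in the input size and $\Delta$. If $\Delta\ge3$, the degree of the polynomial does not depend on $\eps$.
\end{theorem}

\subsection{Decomposing a Large Lawn}
We call a quantity \emph{negligible} if it is at most $q(n)\sqrt L$ for a polynomial $q$ that depends only on $\eps$. Finitely many such estimates occur below. Hence there is a polynomial $\Delta_0(n)\ge4$, depending on $\eps$, such that all of them are at most $\eps L$ whenever $\Delta\ge\Delta_0(n)$. We assume this from now on, since otherwise Theorem~\ref{thm:pseudo} applies.

Let $\kappa_j=\eps^{-3j}$ and $K=\kappa_{1/\eps+1}$. The construction depends on an index $j\in\{1,\dots,1/\eps\}$, and the algorithm tries all of them. We put
\[
\kappa=\kappa_j,\qquad H=\kappa/\eps,\qquad\Lambda=\kappa/\eps^2=\eps\kappa_{j+1}.
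\]

\paragraph{Slabs.}
Apply a rational rotation after which all triangle edges have slope at most $A=O(n)$ in absolute value. Draw a vertical \emph{event line} through every vertex. For any two non-parallel edges, also draw one wherever the vertical distance of their supporting lines is an integer multiple of $\eta/(2n)$ and at most $K(A+1)+1$. The number of event lines is polynomial in $n$.

In the \emph{slab} between two consecutive event lines, $P$ consists of disjoint, possibly degenerate trapezoids. We call their lower and upper sides \emph{borders}; there are at most $2n$. The borders divide the slab into \emph{layers}, which are alternately gaps and lawn. The \emph{thickness} of a layer is the Euclidean distance between its two borders, or $\infty$ for the two unbounded gaps. A layer is \emph{thick} if its thickness is at least $\kappa$. A \emph{cluster} is a maximal sequence of consecutive borders with no thick layer between them. Its \emph{hull} is the region from its lowest to its highest border.

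A layer that is not thick has vertical height less than $K(A+1)$ somewhere, so its vertical height varies by at most $\eta/(2n)$ in the slab. For a cluster we use Cartesian coordinates $(s,t)$ whose $s$-axis contains its lowest border. Along each border of the cluster, $t$ then varies by at most $\eta$. Let $h\le2n(\kappa+1)$ be the largest value of $t$ on these borders.

\paragraph{Tubes.}
The \emph{core} of a slab consists of its points at distance at least $10nK$ from both event lines. Suppose that the core has interior points. For each cluster take a shortest rectangle $R=[s_0,s_1]\times[-2,h+2]$ such that $s_1-s_0$ is a multiple of $\Lambda$ and both sides parallel to the $s$-axis cross the whole core. We call these its \emph{long} sides, and $s_1-s_0$ its length. The rectangle sticks out of the core by at most $h+4+\Lambda$, so it has distance at least $2K$ from the event lines.

Every point of $R$ is within distance $3$ of the hull, and different hulls in a slab have distance at least $\kappa$. Hence the rectangles are disjoint, and $R$ meets no border of another cluster. Attach to each long side of $R$, on the outside, a rectangular \emph{collar} of width $\kappa/3$. A collar lies in the adjacent thick layer, at distance less than $\kappa/2$ from the hull. Thus the collars are disjoint as well.

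Let $P_R$ be the set of all $(s,t)\in R$ such that $(s',t)\in P\cap R$ for some $s'$. If $t$ is a value taken on a border, then $(s,t)$ is within distance $\eta$ of that border. Otherwise $(s,t)$ and $(s',t)$ lie in the same layer. Therefore
\begin{equation}\label{eq:round}
P\cap R\subseteq P_R\subseteq B(P,\eta).
\end{equation}
If $h+4>H$, we slice $R$ lengthwise into the smallest number of congruent strips of height at most $H$. The strips and the unsliced rectangles are the \emph{tubes}. Each tube is divided into \emph{blocks} of length $\Lambda$, and the lawn of a block is its part of $P_R$. The blocks of a tube, with their lawns, are translates of each other.

\paragraph{Fields and Scraps.}
For each thick lawn layer, the part of the core between the two adjacent rectangles is a trapezoid in $P$, which we call a \emph{field}. A \emph{scrap} is a nonempty intersection of an input triangle with the strip of points within distance $10nK$ of an event line. The sets $P_R$, the fields, and the scraps cover $P$. The numbers of tubes, fields, and scraps are polynomial in $n$.

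A tube is \emph{isolated} if it is an unsliced rectangle and both adjacent thick layers are gaps of thickness at least $\kappa_{j+1}$. It then has distance at least $\kappa_{j+1}/2$ from all other tubes and all fields. Shifting over the scales $\kappa_j$ makes the other tubes short.

\begin{lemma}\label{lem:shift}
For some $j$ the following holds. The tubes have total length $O(L)$, and the tubes that are not isolated have total length $O(\eps L)$. The total perimeter of the fields and scraps and the total area of the scraps are $O(\eps L)$.
\end{lemma}
\begin{proof}
A rectangle of length $\ell$ contains area at least $2\ell$ of $B(P,1)$ around its lowest border, so the rectangles have total length $O(L)$. Consecutive borders of a cluster are at most $\kappa+1$ apart in every cross-section. A sliced rectangle therefore contains area $\Omega(\ell h/\kappa)$ of $B(P,1)$, while its strips have total length $O(\ell h/H)=O(\eps\ell h/\kappa)$. Hence all strips together have length $O(\eps L)$.

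Any other tube that is not isolated has a collar in a lawn layer or in a gap of thickness in $[\kappa_j,\kappa_{j+1})$. Collars of the first kind lie in $P$, so their total length is $O(L/\kappa)$. From each collar of the second kind take the innermost band of width $1$. It lies in $B(P,4)$. The layers do not depend on $j$, and each gap qualifies for at most one $j$. So the bands for all $1/\eps$ indices are disjoint, and for some $j$ their total length is $O(\eps L)$.

The non-vertical sides of a field lie on long sides of tubes that are not isolated. If an input triangle has a vertical chord of length $z$, the slope bound shows that its area is at least $z^2/(2A)$. Hence $z=O(\sqrt{AL})$. It follows that the vertical sides of the fields and the perimeters and areas of the scraps are negligible in total.
\qed
\end{proof}

We fix such an index $j$ for the analysis.

\subsection{Plans}
We now mow the pieces separately and describe the task of joining them.

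A field or scrap $Z$ is a convex polygon with $O(1)$ vertices. It is mowed by its boundary together with its vertical chords at even abscissae. The chord length is concave, so these chords have total length at most $\area(Z)/2$ plus the longest chord. We traverse them in a zigzag and then go around the boundary. This is a tour of $O(1)$ runs whose length exceeds $\area(Z)/2$ by at most a constant times the perimeter of $Z$.

The \emph{track} of a tube is its lower long side. The tracks are pairwise disjoint. The \emph{edge} of a block is its side on the track, and its \emph{ports} are the ends of this edge. For one block of each tube, Lemma~\ref{lem:brute} gives solutions of parity $0$ and $1$ with respect to the ports. Their lengths $b_0,b_1\ge\Lambda$ are within a factor $1+O(\eps)$ of the respective infima. Adding the edge to a solution changes its parity, so we may assume $|b_0-b_1|\le\Lambda$.

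The \emph{preferred} parity of the tube is one with smaller $b_\sigma$, and the \emph{weight} of its track is $|b_0-b_1|/\Lambda\in[0,1]$. The \emph{base cost} $c$ is the total length of the tours for the fields and scraps plus the sum of $\min(b_0,b_1)$ over all blocks. As \emph{terminals} we choose one vertex of every field and scrap and one endpoint of every track. Let $U$ be the set of endpoints of the tracks with preferred parity~$1$.

A \emph{plan} is a network $N$ with $\odd(N)=U$ such that the union of $N$, the tracks, and the terminals is connected. Its \emph{weighted length} $\|N\|$ is its length, except that parts lying on a track are multiplied by the weight of that track. Running along a track stands for switching its blocks to the other parity.

\begin{lemma}\label{lem:exists}
There is a plan $N$ with $c+\|N\|\le(1+O(\eps))L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:disc} there is a polygonal tour $T$ of length $(1+O(\eps))L$ that mows $B(P,\eta)$. By~\eqref{eq:round} it mows the lawns of all blocks. Every terminal is within distance $H$ of $P$, so at negligible cost we may assume that $T$ visits all terminals.

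\emph{Splitting the tour.} We call the blocks and fields \emph{zones}. They are convex and have disjoint interiors. Cut $T$ wherever it enters or leaves a zone, and at one visit to each terminal. Assign each piece that lies in a zone to one such zone. Replace every other piece by the segment between its ends, called a \emph{link}. If both ends of a link lie in the same isolated tube, then so does the link, and we distribute it among the blocks of that tube. Let $J$ consist of the remaining links, and let $N_Z$ be the network assigned to the zone $Z$. These parts still form a closed curve through all terminals, of length at most $|T|$. Moreover, $N_Z$ contains all of $T$ in the interior of $Z$.

A block is \emph{good} if it belongs to an isolated tube and contains no end of a link of $J$. Otherwise it is \emph{bad}. A link of $J$ with an end in an isolated tube has length at least $\kappa_{j+1}/2$ or ends at a chosen visit to a terminal. So the bad blocks of isolated tubes have total length $O(\Lambda L/\kappa_{j+1})=O(\eps L)$, up to a negligible term. By Lemma~\ref{lem:shift}, all bad blocks together have length $O(\eps L)$.

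\emph{Frames.} The \emph{frame} $\Gamma_Z$ of a field or a bad block is its boundary. The frame of a good block consists of its two short sides, which have length at most $H=\eps\Lambda$ each. Lemma~\ref{lem:shift} gives $\sum_Z|\Gamma_Z|=O(\eps L)$. The closed curve passes between $N_Z$ and another part only at points of $\Gamma_Z$. If it is entirely assigned to $Z$, it still meets $\Gamma_Z$ at a terminal. Hence $\odd(N_Z)\subseteq\Gamma_Z$, and every component of $N_Z$ meets $\Gamma_Z$.

For a good block, let $\sigma(Z)$ be the parity of the number of points of $\odd(N_Z)$ on one short side. It is the same for both sides. For a bad block let $\sigma(Z)$ be the preferred parity, and for a field let $\sigma(Z)=0$. By~(ii) there is a network $F_Z$, consisting of two copies of $\Gamma_Z$ and further parts of $\Gamma_Z$, with $|F_Z|\le3|\Gamma_Z|$ and the following property. The odd set of $N_Z+F_Z$ is empty if $\sigma(Z)=0$, and consists of the two ports if $\sigma(Z)=1$.

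\emph{Cost of a zone.} We claim that $N_Z+F_Z$ mows the lawn of $Z$. Let $y$ be a point of this lawn and $x\in T$ with $|x-y|\le1$. If $x$ is interior to $Z$, it lies on $N_Z$. Otherwise the segment $xy$ meets the boundary of $Z$. In a good block it does so on a short side, since the lawn has distance at least $2$ from the long sides. This proves the claim.

For a field or a bad block, $N_Z+F_Z$ is connected. For a good block it has at most two components, one for each short side. The segment $t=0$ belongs to the lawn and joins the short sides, so if there are two components, some point of it is within distance $1$ of both. A doubled segment of total length at most $4$ connects them. Thus every block satisfies
\[
b_{\sigma(Z)}\le(1+O(\eps))\,(|N_Z|+|F_Z|+4).
\]
By~(iii), every field satisfies $\area(Z)/2\le|N_Z|+|F_Z|+\pi/2$.

\emph{The plan.} Let $N$ consist of $J$, all networks $F_Z$, and the edges of the blocks for which $\sigma(Z)$ is not preferred. In addition, join each terminal that lies in a block to the edge of that block by a doubled segment, at negligible cost. Since $J+\sum_ZN_Z$ has no odd points, $\odd(N)$ is the symmetric difference of the port pairs of all blocks with preferred parity $1$. This is $U$.

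The frame of each zone, together with the edge in the case of a block, is connected and contains all points where the curve enters or leaves $N_Z$. No terminal is interior to a field. So all terminals lie in one component of the union of $N$ and the tracks. This component contains $J$. It also contains every track and every frame, because each track and each field boundary contains a terminal. Hence $N$ is a plan.

The weighted length of a switched edge raises the cost of its block from $\min(b_0,b_1)$ to $b_{\sigma(Z)}$. There are $O(L/\Lambda)$ blocks. Summing the estimates and using Lemma~\ref{lem:shift} for the perimeters and the scraps, we get
\[
c+\|N\|\le|J|+(1+O(\eps))\sum_Z|N_Z|+O(\eps L)\le(1+O(\eps))L .
\]
\qed
\end{proof}

\subsection{A Polynomial-Time Approximation Scheme}
The plan of Lemma~\ref{lem:exists} may have exponentially many segments. We first confine it to a small graph. We regard each terminal that is not on a track as a track of length zero, and we let $m$ be the number of tracks. We also round the weights up to positive multiples of $\eps$. Two copies of a part of a track can always be deleted from a plan, so Lemma~\ref{lem:exists} remains true for the rounded weights.

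\begin{lemma}\label{lem:graph}
We can compute a plane graph $G$, of size polynomial in $n$, that contains all tracks and in which some multiset of edges is a plan $N$ with $c+\|N\|\le(1+O(\eps))L$.
\end{lemma}
\begin{proof}
Take the plan of Lemma~\ref{lem:exists}. Add one copy of each track with preferred parity $1$ and two copies of each other track. The result is connected and has no odd points, so it is traversed by a tour. Replace each maximal subpath whose interior avoids the tracks by a straight link, and remove the added copies again. We obtain a plan that consists of links and pieces of tracks, in which the links connect all tracks. We charge every link its full length.

Keep at most $m-1$ links that form a spanning tree on the tracks. The rest of the plan has at most $4m$ odd points. It therefore contains at most $2m$ edge-disjoint paths that together have the same odd set. We discard everything else.

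Consider one such path, and let $w$ be the least weight of a track piece on it. For each track of weight $w$ in turn, replace the subpath from its first to its last piece by the direct piece along this track. This does not increase the weighted length, since all weights on the subpath are at least $w$. Now the path consists of at most $m$ pieces of weight $w$ and at most $m+1$ subpaths whose track pieces have larger weights. We treat these recursively, and we replace a subpath without track pieces by a single link. There are $1/\eps$ weights, so the path ends up with at most $(2m+1)^{1/\eps}$ segments.

The plan now has at most $\tau=m+2m(2m+1)^{1/\eps}$ segments, all with ends on tracks. Divide every track into $\tau/\eps$ equal parts, and let $V$ be the set of division points, including the ends. Move each end of a segment to a nearest point of $V$ on its track, moving equal points equally. This preserves the odd set and the spanning tree. Each end moves by $O(\eps L/\tau)$, so the total cost is $O(\eps L)$. Let $G$ be the arrangement of all segments between points of $V$.
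\qed
\end{proof}

We use Klein's theorem~\cite{klein}: for fixed $\eps$, given a planar graph with nonnegative edge lengths and a set of vertices, one can compute in polynomial time a closed walk through these vertices that is at most $1+\eps$ times as long as a shortest one.

\begin{lemma}\label{lem:compute}
A plan $N$ in $G$ with $c+\|N\|\le(1+O(\eps))L$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Give the edges of $G$ their weighted lengths. Declare the edges on tracks \emph{required}, and replace those on tracks with preferred parity $0$ by two parallel required edges. The graph remains planar. The required edges have odd set $U$ and total length $\rho=O(L)$. Adding them to a plan gives a closed walk through all required edges and all terminals. Conversely, removing one copy of each required edge from such a walk leaves a plan.

Subdivide every required edge into $1/\eps$ equal parts. Apply Klein's algorithm to the terminals and all vertices of these paths. The resulting walk omits at most one part of each required edge, since otherwise it would miss a vertex. Add two copies of every omitted part, at total cost at most $2\eps\rho$. The parts of one required edge now have positive multiplicities of equal parity. We lower them to a common value in $\{1,2\}$ and undo the subdivision.

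Let $N^*$ be the plan of Lemma~\ref{lem:graph}. The plan we obtain has weighted length at most $(1+\eps)(\|N^*\|+\rho)+2\eps\rho-\rho=\|N^*\|+O(\eps L)$.
\qed
\end{proof}

It remains to turn this plan $N$ into a tour. By deleting pairs of copies, we may assume that it uses each edge of $G$ at most twice, and each edge on a track at most once. Call a block \emph{special} if its edge contains a vertex of $G$ or a terminal. The number of special blocks is polynomial in $n$. The edge of any other block is either contained in $N$ or not met by $N$. We assemble a network from four kinds of parts:
\begin{enumerate}[(a)]
\item the tours of the fields and scraps;
\item for each block that is not special, the solution of the non-preferred parity if its edge is in $N$, and of the preferred parity otherwise;
\item for each special block, the solution of the preferred parity and two copies of its edge;
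\item all parts of $N$ that do not lie on the edge of a block in~(b).
\end{enumerate}
This network mows $P$. It is connected, because every block solution joins its ports and $N$ is a plan. The preferred solutions alone have odd set $U$, and switching the parity of a block has the same effect on the odd set as adding its edge. So the odd set of the network is the symmetric difference of $U$ and $\odd(N)$, which is empty. Its length is at most $c+\|N\|$ plus $O(\Lambda)$ for each special block, and the latter is negligible.

The blocks that are not special form polynomially many chains, each of constant parity. A chain of parity $1$ is a single run. A solution of parity $0$ splits into two paths between its ports, so a chain of parity $0$ consists of two runs with the same ends. We treat runs as edges and compute an Euler tour of the resulting multigraph, which has polynomial size.

The construction gives a mowing tour for every index $j$, and we return the shortest. Together with Theorem~\ref{thm:pseudo} for $\Delta<\Delta_0(n)$, this proves our main result.

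\begin{theorem}\label{thm:ptas}
Lawn mowing with a circular cutter admits a PTAS. For every fixed $\eps>0$, a deterministic algorithm computes, in time polynomial in the bit size of $P$, a concatenation of runs that forms a tour of length at most $(1+\eps)L$ and mows $P$.
\end{theorem}

\section{Conclusion}
We have shown that shortest mowing tours for a circular cutter can be approximated arbitrarily well in polynomial time, whatever the shape and size of the polygonal lawn. The degree of the polynomial in Theorem~\ref{thm:ptas} grows with $1/\eps$, and we do not know whether this is necessary. Our proof does not cover milling, where the detours of Lemma~\ref{lem:disc} may be blocked. Nor does it cover square cutters, for which that lemma already fails on a diagonal segment. Both variants would be interesting to study in the Euclidean metric.

\end{document}
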